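\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmsix}{Theorem \ref{val6}}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{assump}[equation]{Assumption}
\newtheorem{eg}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1.} \emph{#2}\ }

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Distance magic circulants of valency at most 8]{Distance magic labelings of \\ circulant graphs of valency at most 8}
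\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A graph with $n$ vertices is \emph{distance magic} if its vertices can be numbered $1,\dots,n$ so that the numbers on the neighbors of a vertex always have the same sum. The connected distance magic circulant graphs were previously classified in valency~$4$, and in valency~$6$ for orders that are not divisible by~$12$.

We finish the classification in valency~$6$ and extend it to valency~$8$. A circulant graph of order~$n$ and valency at most~$8$ is distance magic if and only if the characters in the kernel of its adjacency matrix separate the vertices and, when $n$ is even, the order of one of these characters is a power of~$2$. The analogous criterion holds for closed neighborhoods. We also obtain a classification in every valency for Cayley graphs of abelian $2$-groups, and of abelian groups of odd order with at most two prime divisors. The criterion for circulant graphs fails in valency~$12$.
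\end{abstract}

\maketitle

\section{Introduction}

Consider a graph~$X$ with $n$ vertices. (Graphs are finite and simple. They need not be connected unless we say so.)

\begin{defn}[cf.\ \cite{MS6,ACP}]
A bijection $\ell \colon V(X) \to \{1,\dots,n\}$ is a \emph{distance magic labeling} if the sum of $\ell$ over the neighbors of a vertex~$v$ does not depend on~$v$. It is a \emph{closed distance magic labeling} if this holds when $v$ is counted among its own neighbors. The graph is \emph{distance magic}, or \emph{closed distance magic}, if it has a labeling of the corresponding kind.
\end{defn}

We study the problem of deciding which circulant graphs $\Cay(\ZZ_n,S)$ have these properties. (Definition~\ref{CayleyDefn} explains the notation.) A regular distance magic graph has even valency, and $C_4$ is the only distance magic cycle, so the first interesting valency is~$4$. This valency was taken up by Cichacz and Froncek~\cite{CF}, and was finished by Miklavi\v{c} and \v{S}parl~\cite{MS4}.

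Miklavi\v{c} and \v{S}parl~\cite{MS6} then turned to valency~$6$. They divided the characters in the kernel of the adjacency matrix into three types, and classified the connected distance magic graphs in which only one type occurs. They obtained partial results when the types are mixed. This gave a classification for the orders that are not divisible by~$12$, and left the remaining orders open. Closed distance magic circulants were studied by Anholcer, Cichacz, and Peterin~\cite{ACP}, and were classified up to valency~$5$ by Fern\'andez, Maleki, Miklavi\v{c}, and Razafimahatratra~\cite{FMMR}.

Our answer is expressed in terms of the following set of integers.

\begin{defn} \label{DDefn}
For a subset~$T$ of~$\ZZ_n$, let $D(T)$ be the set of positive divisors~$d$ of~$n$, such that
\[ \sum_{t \in T} e^{2\pi i t/d} = 0 . \]
In other words, $d \in D(T)$ if $d \mid n$ and the $d$th cyclotomic polynomial divides $\sum_{t \in T} z^t$.
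\end{defn}

\begin{thm} \label{main}
Let $X = \Cay(\ZZ_n,S)$ be a circulant graph with $1 \le |S| \le 8$. Then $X$ is distance magic if and only if the following two conditions hold for $T = S$.
\begin{enumerate}
\item[\upshape(M1)] The least common multiple of the elements of $D(T)$ is~$n$.
\item[\upshape(M2)] Either $n$ is odd, or $D(T)$ contains a power of~$2$.
\end{enumerate}
Also, $X$ is closed distance magic if and only if they hold for $T = S \cup \{0\}$.
\end{thm}

In valency~$6$, the set $D(S)$ can be written down by hand. The result is a solution of the problem that was left open in~\cite{MS6}:

\begin{thmsix}
Let $X = \Cay(\ZZ_n,\{\pm a,\pm b,\pm c\})$ be connected and of valency~$6$. Say that a divisor~$d$ of~$n$ has type $1$, $2$, or~$3$ if, after permuting $a,b,c$ and changing their signs \textup(in a way that may depend on~$d$\textup), the corresponding condition holds:
\begin{enumerate}
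\item $4 \mid d$ and $2b \equiv a + c \equiv d/2 \pmod d$,
\item $3 \mid d$ and $b - a \equiv c - b \equiv d/3 \pmod d$,
\item $d = 30$, and $(a,b,c) \equiv (3,9,10)$ or $(5,6,12) \pmod{30}$.
\end{enumerate}
Then $X$ is distance magic if and only if $n$ is the least common multiple of its divisors of these three types, and either $n$ is odd or some divisor has type~$1$.
\end{thmsix}

Much of the proof is valid for all finite abelian groups. In particular, it gives the following result, in which the valency is arbitrary (see Corollary~\ref{AbelianCor} for a more complete statement). The case of hypercubes is due to Gregor and Kov\'a\v{r}~\cite{GK}.

\begin{thm} \label{AbelianIntro}
Let $G$ be an abelian group whose order is either a power of~$2$, or an odd number with at most two prime divisors, and let $S \neq \emptyset$. Then $\Cay(G,S)$ is distance magic if and only if the characters~$\chi$ with $\sum_{s \in S}\chi(s) = 0$ generate the character group of~$G$.
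\end{thm}

Conditions (M1) and (M2) are necessary in every valency, but some bound on the valency is needed to make them sufficient:

\begin{eg} \label{Eg12}
The connected circulant graph
\[ \Cay\bigl(\ZZ_{36}, \{\pm1, \pm2, \pm9, \pm10, \pm14, \pm17\}\bigr) \]
has valency~$12$ and satisfies (M1) and (M2). It is not distance magic (see Proposition~\ref{val12}).
\end{eg}

\begin{rem}
We do not classify the distance magic circulants of all valencies. The first case that remains is valency~$10$. There we prove that (M1) and (M2) are sufficient if $8 \nmid n$ (see Corollary~\ref{val10}), but we do not know whether they are sufficient if $8 \mid n$.
\end{rem}

The translation of the problem into the language of characters, and the necessity of~(M1), are taken from~\cite{MS4,MS6}. Labelings that are assembled from digits in a mixed radix also appear in~\cite{MS6}, for particular families. We show that every character in the kernel supplies such a digit, whatever its type, once the Sylow $2$-subgroup has been dealt with. The digits are made from two classical objects: Kotzig arrays and magic rectangles.

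The paper is arranged as follows. Section~\ref{PrelimSect} collects what we need about characters, roots of unity, and arrays. Section~\ref{SuffSect} gives sufficient conditions for arbitrary abelian groups, and proves Theorem~\ref{AbelianIntro}. The last three sections are organized by valency: Theorem~\ref{main} is proved in Section~\ref{val8Sect}, it is made explicit for valency~$6$ in Section~\ref{val6Sect}, and Example~\ref{Eg12} is verified in Section~\ref{val12Sect}.

\section{Preliminaries} \label{PrelimSect}

\begin{assump}
Throughout, $G$ is a finite abelian group of order~$n$, written additively, and $T$ is a nonempty subset of~$G$.
\end{assump}

\subsection{Basic definitions and notation}

\begin{defn} \label{CayleyDefn}
Suppose $S \subseteq G \setminus \{0\}$ and $S = -S$. In the \emph{Cayley graph} $\Cay(G,S)$, the vertex set is~$G$, and the neighbors of~$x$ are the elements of $x + S$. It is a \emph{circulant graph} if $G = \ZZ_n$.
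\end{defn}

\begin{notation} \leavevmode
\begin{enumerate}
\item $I_m = \{\, j - (m+1)/2 \mid j = 1,\dots,m \,\}$. This set is symmetric about~$0$. It consists of integers if $m$ is odd, and of halves of odd integers if $m$ is even.
\item $\mu_d$ is the group of complex $d$th roots of unity.
\item $\widehat G$ is the group of characters of~$G$. If $\chi \in \widehat G$ has order~$d$, then its image is~$\mu_d$.
\item $W(T)$ is the vector space of all functions $f \colon G \to \CC$, such that $\sum_{t \in T} f(x + t) = 0$ for every $x \in G$.
\end{enumerate}
\end{notation}

We will often use the fact that
\begin{equation} \label{radix}
(u,v) \mapsto mu + v \quad \text{is a bijection from $I_N \times I_m$ onto $I_{Nm}$.}
\end{equation}

\begin{defn}
A character $\chi \in \widehat G$ is \emph{null} (for~$T$) if $\sum_{t \in T} \chi(t) = 0$. The set~$T$ is \emph{magic} if $W(T)$ contains a bijection from~$G$ onto~$I_n$.
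\end{defn}

The trivial character is never null, because $T \neq \emptyset$.

\begin{lem}[cf.\ \cite{MS4,MS6}] \label{dictionary} \leavevmode
\begin{enumerate}
\item \label{dictionary-graph} For $S \neq \emptyset$, the graph $\Cay(G,S)$ is distance magic if and only if $S$ is magic. It is closed distance magic if and only if $S \cup \{0\}$ is magic.
\item \label{dictionary-span} The null characters form a basis of $W(T)$.
\item \label{dictionary-cyclic} If $G = \ZZ_n$, then a character is null if and only if its order is in $D(T)$. Hence, \textup{(M1)} holds if and only if the null characters generate~$\widehat G$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{dictionary-graph}) Subtract $(n+1)/2$ from every label, to obtain a bijection $f \colon G \to I_n$. If $\sum_{t \in T} f(x+t)$ is independent of~$x$, then summing over~$x$ shows that its value is~$0$.

(\ref{dictionary-span}) The characters form a basis of eigenvectors for the operator $f \mapsto \sum_{t \in T} f(\,\cdot + t)$, and the eigenvalue of~$\chi$ is $\sum_{t \in T}\chi(t)$.

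(\ref{dictionary-cyclic}) A character of order~$d$ has the form $x \mapsto \zeta^x$, for a primitive $d$th root of unity~$\zeta$. All such roots are Galois conjugate. Also, $\widehat G$ is cyclic of order~$n$.
\end{proof}

\begin{lem} \label{necessary}
If $T$ is magic, then:
\begin{enumerate}
\item \label{necessary-gen} the null characters generate~$\widehat G$, and
\item \label{necessary-2} either $n$ is odd, or the order of some null character is a power of~$2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f \in W(T)$ be a bijection onto~$I_n$. It is a linear combination of null characters.

(\ref{necessary-gen}) The function~$f$ is constant on the intersection of the kernels of the null characters. Since $f$ is injective, this intersection is trivial.

(\ref{necessary-2}) Suppose $n$ is even, and let $H$ be the largest subgroup of odd order in~$G$. Then $\sum_{h \in H} f(h)$ is a sum of an odd number of halves of odd integers, so it is not~$0$. Hence $\sum_{h \in H}\chi(h) \neq 0$ for some null character~$\chi$. This character is trivial on~$H$, so its order is a power of~$2$.
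\end{proof}

\subsection{Vanishing sums of roots of unity}

\begin{thm}[Mann \cite{Mann}, Conway-Jones \cite{CJ}] \label{CJ}
Suppose $\zeta_1,\dots,\zeta_\ell$ are roots of unity, such that $\zeta_1 + \cdots + \zeta_\ell = 0$, but no nonempty proper subsum vanishes. Let $N$ be the least common multiple of the orders of the ratios $\zeta_i/\zeta_j$. Then $N$ is square-free, and
\[ \sum_{\text{$p$ prime},\ p \mid N} (p - 2) \le \ell - 2 . \]
\end{thm}

The roots need not be distinct. (The cited theorems allow rational coefficients, and collecting equal terms only shortens the sum.)

\begin{defn} \label{PiecesDefn}
For each null character~$\chi$, fix a partition of~$T$ into sets~$P$ that are minimal among the nonempty sets with $\sum_{t \in P}\chi(t) = 0$. We call these sets the \emph{pieces} of~$\chi$. Let $\Pi(\chi)$ be the set of primes that divide the order of $\chi(s)/\chi(t)$, for some $s$ and~$t$ that are in the same piece. Each of these primes divides the order of~$\chi$.
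\end{defn}

\begin{lem} \label{pieces}
Let $\chi$ be a null character.
\begin{enumerate}
\item \label{pieces-small} A piece of~$\chi$ with at most four elements is either a \emph{pair} $\{s,t\}$ with $\chi(s) = -\chi(t)$, or a \emph{triangle}, that is, a three-element set that $\chi$ maps onto a coset of~$\mu_3$.
\item \label{pieces-two} If $|T| \le 10$, then $\Pi(\chi)$ contains at most two odd primes.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{pieces-small}) Here Theorem~\ref{CJ} gives $N \mid 6$. So, after dividing by one of them, the values of~$\chi$ on the piece have the form $\pm\omega^j$, where $\omega = e^{2\pi i/3}$. If two of the values are negatives of each other, then the piece is a pair, by minimality. Otherwise, their sum is $a_0 + a_1\omega + a_2\omega^2$, where $|a_j|$ is the number of values that are equal to $\pm\omega^j$. Since the sum vanishes, we have $a_0 = a_1 = a_2 \neq 0$. So the piece contains a triangle, and is equal to it by minimality.

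(\ref{pieces-two}) Adding the inequalities of Theorem~\ref{CJ} over all of the pieces yields $\sum_{p \in \Pi(\chi)} (p-2) \le |T| - 2 \le 8$. Three odd primes would contribute at least $1 + 3 + 5 = 9$.
\end{proof}

\begin{defn}
Let $\Pi$ be a set of prime divisors of~$d$. A function $\varphi \colon \mu_d \to \CC$ is \emph{$\Pi$-balanced} if its sum over each coset of~$\mu_p$ is~$0$, for every $p \in \Pi$.
\end{defn}

\begin{lem} \label{pullback}
Let $\chi$ be a null character of order~$d$. If $\varphi \colon \mu_d \to \CC$ is $\Pi(\chi)$-balanced, then $\varphi \circ \chi \in W(T)$.
\end{lem}

\begin{proof}
Write $\varphi(z) = \sum_{u = 0}^{d-1} c_u z^u$. For $p \in \Pi(\chi)$, we have
\[ 0 = \sum_{\omega \in \mu_p} \varphi(z\omega) = p \sum_{p \mid u} c_u z^u \quad \text{for all $z \in \mu_d$} . \]
So $c_u = 0$ unless $u$ is relatively prime to every element of $\Pi(\chi)$. It therefore suffices to show that $\chi^u$ is null for these values of~$u$.

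Let $P$ be a piece of~$\chi$, and let $t_0 \in P$. The ratios $\chi(t)/\chi(t_0)$, for $t \in P$, lie in a group~$\mu_N$ with $\gcd(u,N) = 1$. Raising them to the $u$th power is the effect of an automorphism of the $N$th cyclotomic field. Their sum is~$0$, so the sum of their $u$th powers is also~$0$. Thus $\sum_{t \in P}\chi^u(t) = 0$. Now add over the pieces.
\end{proof}

\subsection{Arrays with zero line sums}

A \emph{line} in a Cartesian product is a subset that is obtained by fixing all but one of the coordinates.

\begin{thm}[Harmuth, see \cite{Hagedorn}] \label{rectangle}
If $p$ and~$q$ are odd and greater than~$1$, then there is a $p \times q$ magic rectangle. That is, there is a bijection $R \colon \{1,\dots,p\} \times \{1,\dots,q\} \to I_{pq}$ whose sum over every line is~$0$.
\end{thm}

The next two lemmas are variants of the standard construction of Kotzig arrays (cf.\ \cite{MarrWallis}). We include the short proofs.

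\begin{lem} \label{Kotzig}
Let $Y_1,\dots,Y_r$ be finite sets with at least two elements each \textup(where $r \ge 0$\textup), and let $Z$ be a set of odd cardinality~$m$. There is a function
\[ K \colon Y_1 \times \cdots \times Y_r \times Z \to I_m , \]
such that $K(y_1,\dots,y_r,\,\cdot\,)$ is always a bijection, and the sum of~$K$ over every line is~$0$.
\end{lem}

\begin{proof}
Identify $Z$ with $I_m = \{-h,\dots,h\}$. Define
\[
\bigl(\kappa_0(x),\kappa_1(x),\kappa_2(x)\bigr) =
\begin{cases}
(x,\ x + h,\ -2x - h) & \text{if $x \le 0$}, \\
(x,\ x - h - 1,\ -2x + h + 1) & \text{if $x > 0$}.
\end{cases}
\]
Each $\kappa_j$ is a permutation of~$I_m$. (For $\kappa_2$, the first row gives the elements that have the parity of~$h$, and the second row gives the others.) Also, $\kappa_0 + \kappa_1 + \kappa_2 = 0$.

Partition each~$Y_j$ into two-element sets and at most one three-element set. On each two-element set, let $\sigma_j$ take the values $1$ and~$-1$, and let $\tau_j = 0$. On the three-element set, let $\sigma_j = 1$, and let $\tau_j$ take the values $0,1,2$. Put
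\[ K(y_1,\dots,y_r,x) = \sigma_1(y_1)\cdots\sigma_r(y_r)\, \kappa_{\tau_1(y_1) + \cdots + \tau_r(y_r)}(x) , \]
where the subscript is read modulo~$3$. This is a bijective function of~$x$, so its sum over~$x$ is~$0$. When $y_j$ runs through one part of the partition of~$Y_j$, the sum is also~$0$.
\end{proof}

\begin{lem} \label{triples}
If $M$ is even, then $I_{3M}$ can be partitioned into $M$ triples, such that half of the triples have sum $1/2$, and the others have sum $-1/2$.
\end{lem}

\begin{proof}
Write $M = 2h$. For $x \in I_M$, let
\[
\bigl(\lambda_0(x),\lambda_1(x),\lambda_2(x)\bigr) =
\begin{cases}
\bigl(x,\ x - h,\ -2x + h + \tfrac12\bigr) & \text{if $x > 0$}, \\
\bigl(x,\ x + h,\ -2x - h - \tfrac12\bigr) & \text{if $x < 0$}.
\end{cases}
\]
Each $\lambda_j$ is a permutation of~$I_M$. (For $\lambda_2$, the first row gives the values $h - \frac12, h - \frac52, \dots, -h + \frac32$, and the second row gives the others.) The sum is $1/2$ in the first row, and is $-1/2$ in the second. So we may use the triples $\{\lambda_0(x) - M,\ \lambda_1(x),\ \lambda_2(x) + M\}$.
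\end{proof}

\section{Some conditions that imply a set is magic} \label{SuffSect}

\begin{thm} \label{sufficient}
Assume that either $|T| \le 10$, or $n$ has at most two odd prime divisors. If
\begin{enumerate}
\item the null characters generate~$\widehat G$, and
\item \label{sufficient-2} the null characters whose orders are powers of~$2$ generate the Sylow $2$-subgroup of~$\widehat G$,
\end{enumerate}
then $T$ is magic.
\end{thm}

We will construct the labeling by labeling larger and larger quotients of~$G$.

\begin{defn}
A subgroup~$H$ of~$G$ is \emph{attainable} if some $f \in W(T)$ is constant on the cosets of~$H$, and induces a bijection from $G/H$ onto $I_{|G : H|}$.
\end{defn}

The group~$G$ itself is attainable (take $f = 0$), and $T$ is magic if and only if $\{0\}$ is attainable.

\begin{lem} \label{step}
Let $H$ be attainable, let $\chi$ be a character of order~$d$, and let $\chi(H) = \mu_m$. Suppose $\varphi \colon \mu_d \to \RR$ maps every coset of~$\mu_m$ bijectively onto~$I_m$, and $\varphi \circ \chi \in W(T)$. Then $H \cap \ker\chi$ is attainable.
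\end{lem}

\begin{proof}
Let $f$ be a function that shows $H$ is attainable, and let $H' = H \cap \ker\chi$. The function $f' = m f + \varphi\circ\chi$ is in $W(T)$, and is constant on the cosets of~$H'$. The $m$ cosets of~$H'$ that are contained in $x + H$ are mapped bijectively by~$\chi$ onto $\chi(x)\mu_m$. Therefore $(f, \varphi\circ\chi)$ induces a bijection from $G/H'$ onto $I_{|G:H|} \times I_m$. Now apply~\eqref{radix}.
\end{proof}

\begin{lem} \label{digit}
Let $m$ be an odd divisor of~$d$, and let $\Pi$ be a set of prime divisors of~$d$ that contains at most two odd primes. There is a $\Pi$-balanced function on~$\mu_d$ that maps every coset of~$\mu_m$ bijectively onto~$I_m$.
\end{lem}

\begin{proof}
Let $\Pi_1 = \{\, p \in \Pi : p \mid m \,\}$ and $\Pi_0 = \Pi \setminus \Pi_1$. For $j = 0,1$, let $E_j$ be the (direct) product of the groups~$\mu_p$ with $p \in \Pi_j$. Then $E_1 \subseteq \mu_m$ and $E_0 \cap \mu_m = \{1\}$. Choose a set~$Z$ of coset representatives for $E_1$ in~$\mu_m$, and a set~$Q$ of coset representatives for $E_0\mu_m$ in~$\mu_d$. Each element of~$\mu_d$ has a unique expression
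\[ q\, e_0\, e_1\, z \qquad (q \in Q,\ e_0 \in E_0,\ e_1 \in E_1,\ z \in Z) . \]
A coset of~$\mu_m$ is obtained by fixing $q$ and~$e_0$. For $p \in \Pi$, a coset of~$\mu_p$ is obtained by fixing $q$ and~$z$, and letting $(e_0,e_1)$ run through a line in the product $E_0 \times E_1 = \prod_{p \in \Pi}\mu_p$.

We first find a function $\alpha \colon E_0 \times E_1 \to I_{|E_1|}$ whose sum over every line of this product is~$0$, such that $\alpha(e_0,\,\cdot\,)$ is always a bijection.

\case{1}{Assume $|\Pi_1| \le 1$.}
Apply Lemma~\ref{Kotzig}, with the sets~$\mu_p$ ($p \in \Pi_0$) in the role of $Y_1,\dots,Y_r$, and with $E_1$ as the last factor.

\case{2}{Assume $|\Pi_1| = 2$.}
Both primes in~$\Pi_1$ are odd, so $\Pi_0 \subseteq \{2\}$ and $E_0 \subseteq \{\pm1\}$. Theorem~\ref{rectangle} provides a magic rectangle~$R$ on~$E_1$. Let $\alpha(e_0,e_1) = e_0 R(e_1)$.

\medskip
Next, since $|Z|$ is odd, we may apply Lemma~\ref{Kotzig} to the sets~$\mu_p$ ($p \in \Pi$) and~$Z$. This gives a function $K \colon E_0 \times E_1 \times Z \to I_{|Z|}$. Define
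\[ \varphi(q\, e_0\, e_1\, z) = |Z|\,\alpha(e_0,e_1) + K(e_0,e_1,z) . \]
Both terms are $\Pi$-balanced. For fixed~$e_0$, the value of~$\alpha$ determines~$e_1$, and then the value of~$K$ determines~$z$. So \eqref{radix} shows that $\varphi$ maps every coset of~$\mu_m$ bijectively onto~$I_m$.
\end{proof}

\begin{prop} \label{OddSuffices}
Assume that either $|T| \le 10$, or $n$ has at most two odd prime divisors. If the null characters generate~$\widehat G$, and some subgroup of odd order is attainable, then $T$ is magic.
\end{prop}

\begin{proof}
Let $H$ be an attainable subgroup of odd order, and let $\chi$ be any null character. The set $\Pi(\chi)$ contains at most two odd primes (by Lemma~\ref{pieces}(\ref{pieces-two}), or because its elements divide~$n$), and $|\chi(H)|$ is odd. So Lemma~\ref{digit} provides a $\Pi(\chi)$-balanced function~$\varphi$ that maps every coset of $\chi(H)$ bijectively onto $I_{|\chi(H)|}$. By Lemma~\ref{pullback}, we have $\varphi \circ \chi \in W(T)$. Hence, Lemma~\ref{step} tells us that $H \cap \ker\chi$ is attainable. This subgroup also has odd order.

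Repeat this with each null character in turn. The intersection of their kernels is trivial, so we conclude that $\{0\}$ is attainable.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{sufficient}]
Let $H$ be attainable, and let $\chi$ be a null character whose order~$d$ is a power of~$2$. We claim that $H \cap \ker\chi$ is attainable. Write $\chi(H) = \mu_m$. There is nothing to prove if $m = 1$, so assume $m$ is even. Then each coset of~$\mu_m$ is a union of pairs $\{z,-z\}$, and $I_m$ is a union of pairs $\{v,-v\}$. So there is a function~$\varphi$ on~$\mu_d$ that maps every coset of~$\mu_m$ bijectively onto~$I_m$, and satisfies $\varphi(-z) = -\varphi(z)$. Since $\Pi(\chi) = \{2\}$, the claim follows from Lemmas~\ref{pullback} and~\ref{step}.

Start with $H = G$, and apply the claim to all of these characters. By hypothesis~(\ref{sufficient-2}), the intersection of their kernels has odd order. So Proposition~\ref{OddSuffices} applies.
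\end{proof}

The following consequence includes Theorem~\ref{AbelianIntro}.

\begin{cor} \label{AbelianCor}
Assume that either $|T| \le 10$, or $n$ has at most two odd prime divisors.
\begin{enumerate}
\item \label{AbelianCor-sep} If $n$ is odd, or $n$ is a power of~$2$, or $|T| = 4$, then $T$ is magic if and only if the null characters generate~$\widehat G$.
\item If $n \equiv 2 \pmod 4$, then $T$ is magic if and only if the null characters generate~$\widehat G$, and the character of order~$2$ is null.
\end{enumerate}
\end{cor}

\begin{proof}
The conditions are necessary by Lemma~\ref{necessary}. For the converse, we need to verify hypothesis~(\ref{sufficient-2}) of Theorem~\ref{sufficient}. This is immediate, except in the case $|T| = 4$. In that case, Lemma~\ref{pieces}(\ref{pieces-small}) shows that the pieces of any null character~$\chi$ are two pairs. So every odd power of~$\chi$ is null. In particular, the $2$-part of~$\chi$ is null. The $2$-parts of a set of generators of~$\widehat G$ generate its Sylow $2$-subgroup.
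\end{proof}

\begin{cor} \label{val10}
If $8 \nmid n$, then a circulant graph $\Cay(\ZZ_n,S)$ of valency~$10$ is distance magic if and only if \textup{(M1)} and \textup{(M2)} hold for $T = S$.
\end{cor}

\begin{proof}
The conditions are necessary by Lemma~\ref{necessary}. Assume that they hold. By Theorem~\ref{sufficient}, we may assume $n$ is even. The set~$S$ consists of five pairs $\{\pm s\}$, so $\sum_{s \in S}(-1)^s$ is twice an odd number. Hence $2 \notin D(S)$. Since $8 \nmid n$, condition~(M2) now implies $4 \in D(S)$, and a character of order~$4$ generates the Sylow $2$-subgroup of~$\widehat G$. So Theorem~\ref{sufficient} applies.
\end{proof}

\section{Distance magic circulants of valency at most 8} \label{val8Sect}

By Lemma~\ref{dictionary}(\ref{dictionary-graph}), both parts of Theorem~\ref{main} are special cases of the following result.

\begin{thm} \label{size9}
Let $T$ be a nonempty subset of~$\ZZ_n$, such that $T = -T$ and $|T| \le 9$. Then $T$ is magic if and only if \textup{(M1)} and \textup{(M2)} hold.
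\end{thm}

Condition~(M2) is weaker than hypothesis~(\ref{sufficient-2}) of Theorem~\ref{sufficient}. The next lemma shows that there is only one configuration in which this difference matters. The lemma after it constructs the missing digit for that configuration.

\begin{lem} \label{TwoTriangles}
Let $T$ be as in Theorem~\ref{size9}, and let $2^k$ be the largest power of~$2$ that divides~$n$. Suppose $\psi$ is a null character whose order is a power of~$2$, and $\chi$ is a null character whose order is divisible by~$2^k$. If $2^k \notin D(T)$, then $\chi$ has exactly two pieces, and both of them are triangles.
\end{lem}

\begin{proof}
Let $\chi_2$ be the $2$-part of~$\chi$. It is an odd power of~$\chi$, and has order~$2^k$, so it generates the Sylow $2$-subgroup of~$\widehat G$. Since $2^k \notin D(T)$, we know that $\chi_2$ is not null, and that the order of~$\psi$ is less than~$2^k$. Therefore
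\begin{equation} \label{EvenPower}
\psi = \chi_2^{2v} \quad \text{for some $v \in \ZZ$} .
\end{equation}

If $s$ and~$t$ are in the same piece of~$\chi$, then the order of $\chi(s)/\chi(t)$ is square-free, by Theorem~\ref{CJ}. So $\chi_2(s)/\chi_2(t) = \pm1$, and \eqref{EvenPower} gives $\psi(s) = \psi(t)$. Hence, each of the sets
\[ L_z = \{\, t \in T \mid \psi(t) = z \,\} \]
is a union of pieces of~$\chi$. In particular, $|L_z| \neq 1$.

Let $2^j$ be the order of~$\psi$ (so $j \ge 1$), and let $\zeta$ generate~$\mu_{2^j}$. The powers $\zeta^u$ with $0 \le u < 2^{j-1}$ are linearly independent over the rationals, and $\sum_z |L_z|\, z = 0$. Therefore $|L_z| = |L_{-z}|$. Since $T = -T$, we also have $L_{\overline z} = -L_z$. Thus
\begin{equation} \label{LevelSizes}
|L_z| = |L_{-z}| = |L_{\overline z}| \quad \text{for all~$z$} .
\end{equation}
Because $|T| \le 9$, this implies $|L_z| \le 4$. So Lemma~\ref{pieces}(\ref{pieces-small}) shows that every piece of~$\chi$ is a pair or a triangle.

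The sum of~$\chi_2$ over a pair is~$0$, but $\chi_2$ is not null. So some piece is a triangle. It is contained in some set~$L_z$. Since there are no pieces with one element, we have $|L_z| = 3$.

\case{1}{Assume $z \notin \{\pm1, \pm i\}$.}
Then $z$, $-z$, $\overline z$, and $-\overline z$ are distinct. So \eqref{LevelSizes} implies $|T| \ge 12$, which is a contradiction.

\case{2}{Assume $z = \pm1$.}
By \eqref{LevelSizes}, we have $|L_{-1}| = 3$. Since $L_{-1} = -L_{-1}$, this set contains an element~$t$ with $2t = 0$. Then \eqref{EvenPower} gives $-1 = \psi(t) = \chi_2(2vt) = 1$, which is a contradiction.

\case{3}{Assume $z = \pm i$.}
Then $L_i$ and $L_{-i}$ have three elements each, so both of them are triangles. Any other nonempty set~$L_w$ would contribute $|L_w| + |L_{-w}| \ge 4$ further elements to~$T$. Since $|T| \le 9$, we conclude that $T = L_i \cup L_{-i}$.
\end{proof}

\begin{lem} \label{TriangleDigit}
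Let $\chi$ be a null character with $\Pi(\chi) = \{3\}$. If some power~$\psi$ of~$\chi$ is a null character whose order is a power of~$2$, then $\ker\chi$ is attainable.
\end{lem}

\begin{proof}
Let $d$ and~$2^j$ be the orders of $\chi$ and~$\psi$, and write $\psi = \chi^w$. Since $j \ge 1$, we have $d = 3M$, where $M$ is even. Choose a function $\epsilon \colon \mu_{2^j} \to \{\pm1\}$ with $\epsilon(-z) = -\epsilon(z)$, and define $\eta \colon \mu_d \to \{\pm1\}$ by $\eta(z) = \epsilon(z^w)$. Applying Lemma~\ref{pullback} to~$\psi$ shows that
\[ \eta \circ \chi = \epsilon \circ \psi \in W(T) . \]

The map $z \mapsto z^w$ is a homomorphism from~$\mu_d$ onto~$\mu_{2^j}$, so its kernel contains~$\mu_3$. Therefore, $\eta$ is constant on each of the $M$ cosets of~$\mu_3$, and takes each of its two values on half of these cosets. By Lemma~\ref{triples}, there is a bijection $\varphi \colon \mu_d \to I_d$, such that
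\[ \sum_{\omega \in \mu_3} \varphi(z\omega) = \frac{\eta(z)}{2} \quad \text{for all $z \in \mu_d$} . \]
This means that $\varphi - \eta/6$ is $\{3\}$-balanced. So $(\varphi - \eta/6) \circ \chi \in W(T)$, by Lemma~\ref{pullback}. Hence $\varphi \circ \chi \in W(T)$, and this function induces a bijection from $G/\ker\chi$ onto~$I_d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{size9}]
($\Rightarrow$) Combine Lemma~\ref{necessary} with Lemma~\ref{dictionary}(\ref{dictionary-cyclic}).

($\Leftarrow$) By (M1), the null characters generate~$\widehat G$. Let $2^k$ be the largest power of~$2$ that divides~$n$. If $k = 0$, or $2^k \in D(T)$, then $T$ is magic by Theorem~\ref{sufficient}.

So we may assume $k \ge 1$ and $2^k \notin D(T)$. Condition~(M2) provides a null character~$\psi$ whose order is a power of~$2$, and (M1) provides a null character~$\chi$ whose order is divisible by~$2^k$. Since $\widehat G$ is cyclic, $\psi$ is a power of~$\chi$. By Lemma~\ref{TwoTriangles}, we have $\Pi(\chi) = \{3\}$. So Lemma~\ref{TriangleDigit} shows that $\ker\chi$ is attainable. The index of this subgroup is divisible by~$2^k$, so its order is odd. Therefore $T$ is magic, by Proposition~\ref{OddSuffices}.
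\end{proof}

\section{Distance magic circulants of valency 6} \label{val6Sect}

\begin{thm} \label{val6}
Let $X = \Cay(\ZZ_n,\{\pm a,\pm b,\pm c\})$ be connected and of valency~$6$. Say that a divisor~$d$ of~$n$ has type $1$, $2$, or~$3$ if, after permuting $a,b,c$ and changing their signs \textup(in a way that may depend on~$d$\textup), the corresponding condition holds:
\begin{enumerate}
\item $4 \mid d$ and $2b \equiv a + c \equiv d/2 \pmod d$,
\item $3 \mid d$ and $b - a \equiv c - b \equiv d/3 \pmod d$,
\item $d = 30$, and $(a,b,c) \equiv (3,9,10)$ or $(5,6,12) \pmod{30}$.
\end{enumerate}
Then $X$ is distance magic if and only if $n$ is the least common multiple of its divisors of these three types, and either $n$ is odd or some divisor has type~$1$.
\end{thm}

These are the three types of~\cite{MS6}. As in that paper, they are obtained from the following result.

\begin{thm}[Crosby \cite{Crosby}, see {\cite[\S3]{MS6}}] \label{Crosby}
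Let $0 \le r_1 \le r_2 \le r_3 \le 1$ be rational numbers. We have $\cos r_1\pi + \cos r_2\pi + \cos r_3\pi = 0$ if and only if either
\begin{enumerate}
\item $r_2 = \frac12$ and $r_3 = 1 - r_1$, or
\item $r_2 = \frac23 - r_1$ and $r_3 = \frac23 + r_1$, or
\item $(r_1,r_2,r_3)$ is $\bigl(\frac15,\frac35,\frac23\bigr)$ or $\bigl(\frac13,\frac25,\frac45\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}[\bf Proof of Theorem~\ref{val6}]
Let $S = \{\pm a,\pm b,\pm c\}$, let $d \mid n$, and let $\zeta = e^{2\pi i/d}$. We claim that $d \in D(S)$ if and only if $d$ has one of the three types. After permuting $a,b,c$ and changing their signs, we may write
\[ (\zeta^a,\zeta^b,\zeta^c) = (e^{\pi i r_1}, e^{\pi i r_2}, e^{\pi i r_3}), \qquad 0 \le r_1 \le r_2 \le r_3 \le 1 . \]
If $d \in D(S)$, then one of the conclusions of Theorem~\ref{Crosby} holds.
\begin{itemize}
\item In the first, $\zeta^b = i$ and $\zeta^{a+c} = -1$, so $d$ has type~$1$.
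\item In the second, $\zeta^{a+b} = \zeta^{c-a} = e^{2\pi i/3}$. Replacing $(a,b,c)$ with $(-b,a,c)$ shows that $d$ has type~$2$.
\item In the third, $\zeta^a$, $\zeta^b$, and $\zeta^c$ generate~$\mu_{30}$. They also generate~$\mu_d$, because $X$ is connected. So $d = 30$, and $d$ has type~$3$.
\end{itemize}
Conversely, it is immediate that the sum of the three cosines vanishes for each type. This proves the claim.

If $d$ has type~$1$, then so does the largest power of~$2$ that divides~$d$. A divisor of type $2$ or~$3$ is a multiple of~$3$. Hence, $D(S)$ contains a power of~$2$ if and only if some divisor has type~$1$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{eg}
Here are some distance magic graphs whose orders are divisible by~$12$, and in which two types are needed.
\begin{enumerate}
\item In $\Cay(\ZZ_{24},\{\pm1,\pm2,\pm3\})$, the divisor~$8$ has type~$1$, and the divisor~$3$ has type~$2$.
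\item In $\Cay(\ZZ_{60},\{\pm5,\pm6,\pm12\})$, the divisor~$4$ has type~$1$, and the divisor~$30$ has type~$3$. The construction in Section~\ref{SuffSect} yields a labeling by~$I_{60}$ of the form
\[ f(x) = 15\, u_{x \bmod 4} + (-1)^x R_{x \bmod 3,\ x \bmod 5} , \]
where $(u_0,u_1,u_2,u_3) = \bigl(\frac32,\frac12,-\frac32,-\frac12\bigr)$ and
\[ R = \begin{pmatrix} -2 & -1 & 0 & 1 & 2 \\ 5 & -5 & -7 & 3 & 4 \\ -3 & 6 & 7 & -4 & -6 \end{pmatrix} . \]
\item More generally, let $n = 60m$ with $\gcd(m,30) = 1$, and choose
\[ (a,b,c) \equiv (6,5,12) \pmod{60}, \qquad (a,b,c) \equiv (1,0,-1) \pmod m . \]
Then $4m$ has type~$1$ and $30$ has type~$3$, so $\Cay(\ZZ_n,\{\pm a,\pm b,\pm c\})$ is distance magic.
\end{enumerate}
\end{eg}

\section{A circulant of valency 12 that is not distance magic} \label{val12Sect}

\begin{prop} \label{val12}
Let $S = \{\pm1,\pm2,\pm9,\pm10,\pm14,\pm17\} \subseteq \ZZ_{36}$. Then $D(S) = \{2,36\}$, so \textup{(M1)} and \textup{(M2)} hold. However, $\Cay(\ZZ_{36},S)$ is not distance magic.
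\end{prop}

\begin{proof}
The following table lists the sums of $e^{2\pi i s/d}$ over the odd elements and over the even elements of~$S$, for each divisor $d > 1$ of~$36$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
d & 2 & 3 & 4 & 6 & 9 & 12 & 18 & 36 \\ \hline
\text{odd} & -6 & 0 & 0 & 0 & 2 + 4\cos\frac{2\pi}{9} & 0 & -2 + 4\cos\frac{\pi}{9} & 0 \\
\text{even} & 6 & -3 & -6 & -3 & 0 & 3 & 0 & 0
\end{array}
\]
So $D(S) = \{2,36\}$.

Suppose $f \in W(S)$ is a bijection onto~$I_{36}$. By Lemma~\ref{dictionary}, we may write $f(x) = (-1)^x c + g(x)$, where $c$ is a constant, and $g$ is a linear combination of characters of order~$36$. The sum of~$g$ over any coset of $\langle 18 \rangle$ or $\langle 12 \rangle$ is~$0$. Therefore
\begin{align}
f(x) + f(x + 18) &= (-1)^x\, 2c , \label{PairSum} \\
f(x) + f(x + 12) + f(x + 24) &= (-1)^x\, 3c . \label{TripleSum}
\end{align}
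These equations show that $2c \in \ZZ$ and $3c \in \frac12 + \ZZ$, so $c \in \frac12 + \ZZ$. Since $c$ is the average of two labels, it follows that $c \in I_{36}$. In particular, $c \neq 0$.

Let $A$ and~$B$ be the sets of labels of the even vertices and of the odd vertices, respectively. By~\eqref{PairSum}, we have
\begin{equation} \label{reflect}
-A = A - 2c \qquad \text{and} \qquad -B = B + 2c .
\end{equation}
Let $P_A = \sum_{y \in A} z^y$ and $P_B = \sum_{y \in B} z^y$. (These are Laurent polynomials in~$z^{1/2}$.) The set $A \cup B = I_{36}$ is symmetric about~$0$, so \eqref{reflect} implies
\[ P_A + P_B = z^{-2c} P_A + z^{2c} P_B . \]
This can be rewritten as $(1 - z^{-2c})(P_A - z^{2c}P_B) = 0$. Hence $P_A = z^{2c}P_B$, which means $A = B + 2c$. Combining this with~\eqref{reflect}, we see that $-A = B$.

No even vertex~$x$ has the label~$c$, for otherwise \eqref{PairSum} would give $x + 18$ the same label. So $c \in B$, and therefore $3c \in B + 2c = A$. Let $x$ be the even vertex with $f(x) = 3c$. By~\eqref{TripleSum}, we have $f(x + 12) = -f(x + 24)$. The left-hand side is in~$A$, and the right-hand side is in $-A = B$. This is impossible, because $A$ and~$B$ are disjoint.
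\end{proof}

\end{document}
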